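\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\title{Right-angled Artin groups with path connected visual boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mihalik conjectured that the standard CAT(0) boundary of a right-angled Artin group is path connected only if the defining graph is a join. We disprove this conjecture and find the correct criterion in dimension two. For a connected triangle-free graph that is not a join, the boundary is path connected if and only if no walk of odd length joins two vertices whose links are non-minimal separating sets. The criterion is unchanged if arbitrary graphs are substituted for the vertices, which gives counterexamples in every dimension at least two. The obstruction behind it extends to all graphs.
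\end{abstract}

\maketitle

\section{Introduction}

This paper disproves a conjecture of Mihalik about visual boundaries of right-angled Artin groups and replaces it, in dimension two, by an exact criterion. Both directions of the criterion come from sorting geodesic rays by the walls that they cross.

\subsection{Motivation}

The \emph{right-angled Artin group} (RAAG) $A_\Delta$ of a finite simplicial graph $\Delta$ is generated by the vertices of $\Delta$, subject to the relations that adjacent vertices commute. It acts geometrically on the universal cover $X_\Delta$ of its Salvetti complex, a CAT(0) cube complex. We write $\partial X_\Delta$ for the visual boundary with the cone topology.

One-ended hyperbolic groups have path connected boundaries \cite{BM,Swa}, and so do one-ended CAT(0) groups with isolated flats \cite{BZ}. RAAGs behave differently. The space $\partial X_\Delta$ is connected exactly when $\Delta$ is connected and has at least two vertices. If $\Delta$ is a join, then $X_\Delta$ is a product and $\partial X_\Delta$ is path connected. On the other hand, Conner--Mihalik--Tschantz \cite{CMT} showed that $\partial X_\Delta$ is not path connected if $\Delta$ is the path on four vertices, which defines the group of Croke--Kleiner \cite{CK}. Camp \cite{Camp} generalized this as follows.

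\begin{thm}[Camp]\label{thm:camp}
Let $\Delta$ be a connected graph with an induced path $a,b,c,d$. Suppose that there are disjoint sets $B\subseteq\lk(c)\setminus\{d\}$ and $C\subseteq\lk(b)\setminus\{a\}$ such that $B$ separates $a$ from $c$ and $C$ separates $b$ from $d$. Then $\partial X_\Delta$ is not path connected.
\end{thm}

Every connected graph with at least two vertices is a join or contains an induced path on four vertices. This makes the following conjecture natural. It is recorded by Ben-Zvi--Kropholler as \cite[Conj.~1.3]{BZK}.

\begin{conj}[Mihalik]\label{conj}
The boundary $\partial X_\Delta$ is path connected if and only if $\Delta$ is a join.
\end{conj}

Ben-Zvi--Kropholler state the conjecture as a result for further graphs, including all cycles of length at least five, and display two graphs that they could not decide. We will see that these cycles are in fact counterexamples. Remark~\ref{rem:BZK} locates the gap in their argument.

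\subsection{RAAGs with path connected boundaries}

A set $S$ of vertices \emph{separates} a graph $\Gamma$ if $\Gamma\setminus S$ is disconnected. In a graph that is not a join, the link of every vertex separates. What matters is whether it does so minimally.

\begin{defn}
A vertex $v$ of $\Gamma$ is \emph{loose} if some proper subset of $\lk(v)$ separates $\Gamma$. Otherwise $v$ is \emph{tight}.
\end{defn}

We say that $\Delta$ is obtained from $\Gamma$ by \emph{substitution} if each vertex $v$ of $\Gamma$ is replaced by a non-empty finite graph $\Delta_v$, where for $v\neq w$ all edges between $\Delta_v$ and $\Delta_w$ are present if $v$ and $w$ are adjacent, and none otherwise. The case $\Delta=\Gamma$ is allowed. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a connected triangle-free graph that has at least two vertices and is not a join. Let $\Delta$ be obtained from $\Gamma$ by substitution. The following are equivalent:
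\begin{enumerate}
\item $\partial X_\Delta$ is path connected;
\item no walk of odd length in $\Gamma$ joins two (possibly equal) loose vertices;
\item all vertices of $\Gamma$ are tight, or $\Gamma$ is bipartite and all vertices in one of its two colour classes are tight.
\end{enumerate}
\end{thm}

Together with the facts recalled above, this decides path connectedness of $\partial X_\Delta$ for all RAAGs of dimension at most two. For triangle-free graphs, the hypothesis of Theorem~\ref{thm:camp} provides two adjacent loose vertices, that is, an odd walk of length one.

\begin{cor}\label{cor:main}
Conjecture~\ref{conj} is false. It fails
\begin{enumerate}
\item for every cycle of length at least five;
\item for every connected triangle-free graph with at least two vertices that has no separating star and no distinct vertices $u,v$ with $\lk(u)\subseteq\st(v)$;
\item for a proportion tending to $1$ of the triangle-free graphs on $n$ labelled vertices;
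\item in every dimension $d\ge2$.
\end{enumerate}
\end{cor}

The graphs in (2) include the atomic graphs of Bestvina--Kleiner--Sageev \cite{BKS}.

\subsection{An obstruction for arbitrary graphs}

One direction of Theorem~\ref{thm:main} follows from a theorem that allows triangles. Let $\equiv$ be the equivalence relation on the oriented edges of $\Delta$ generated by
\[
(x,y)\equiv(x',y)\ \text{ if $x,x'$ are non-adjacent},\qquad (x,y)\equiv(x,y')\ \text{ if $y,y'$ are non-adjacent}.
\]
Its classes are the implication classes of Gallai \cite{Gal}. A set of vertices is \emph{anticonnected} if it spans a connected subgraph of the complement of $\Delta$. We call an oriented edge $(c,v)$ \emph{loose} if $c$ lies in an anticonnected set $C\subseteq\lk(v)$ that has a proper subset separating $\Delta$.

\begin{thm}\label{thm:obstruction}
Let $\Delta$ be a connected graph. If there are loose oriented edges $(c,v)$ and $(c',v')$ with $(c,v)\equiv(v',c')$, then $\partial X_\Delta$ is not path connected.
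\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:obstruction} decide both graphs left open in \cite{BZK}; see Example~\ref{ex:open}. We do not obtain a criterion for all graphs with triangles.

\subsection{Walls, itineraries and lonely rays}

Our approach adapts that of Karrer \cite{Kar}, who controls the components of the Morse boundary of a CAT(0) space with a treelike block decomposition by two properties. By the \emph{cutset property}, a connected set of boundary points with different itineraries meets the boundary of a wall. By the \emph{loneliness property}, a Morse ray with infinite itinerary is determined by that itinerary. In a visual boundary, lonely rays can be reached by paths that run from block to block, as Ben-Zvi showed \cite{BZ}. The difficulty therefore lies in the rays that are not lonely.

In dimension two, the rays with a given itinerary lie in a planar staircase region. Our substitute for loneliness is that a ray is almost determined once it touches the \emph{lower edge} of this region far from the basepoint (Proposition~\ref{prop:lowest}). The cutset property forces a path to visit the boundary of wall after wall. Tight vertices allow it to do so using only rays that touch the lower edge, and then the path converges. Loose vertices push the path to one side of the staircase, and an odd walk between them produces both sides infinitely often. Such forced oscillation is also the mechanism in \cite{CMT,Camp}. The new point in Theorem~\ref{thm:obstruction} is that the two kinds of walls may come from distant parts of the graph.

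\subsection{Organization of the paper}

Section~\ref{sec:itin} introduces itineraries and staircases. In Section~\ref{sec:cut}, we use the cutset property to prove Theorem~\ref{thm:obstruction}. Section~\ref{sec:key} establishes the key properties of the lower edge, and Section~\ref{sec:proof} combines them to prove Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains the proof of Corollary~\ref{cor:main} and examples.

\section{Itineraries and staircases}\label{sec:itin}

We fix notation in Section~\ref{ss:graphs}, recall standard facts about hyperplanes in Section~\ref{ss:itin}, and study planar convex subsets in Section~\ref{ss:stairs}.

\subsection{Notation concerning graphs}\label{ss:graphs}

We identify a set of vertices with the subgraph that it induces. The link $\lk(v)$ is the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$. A vertex is non-adjacent to itself. Both factors of a join are non-empty. A walk may repeat vertices and edges.

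\begin{lemma}\label{lem:tight}
A vertex $v$ of $\Gamma$ is tight if and only if every vertex of $\lk(v)$ has a neighbour in every component of $\Gamma\setminus\st(v)$.
\end{lemma}

\begin{proof}
The vertices of $\lk(v)$ with a neighbour in a component $D$ separate $D$ from $v$. If $v$ is tight, they must form all of $\lk(v)$. Conversely, suppose that the condition holds and $S\subsetneq\lk(v)$. Each vertex of $\lk(v)\setminus S$ is adjacent to $v$ and to every component, so $\Gamma\setminus S$ is connected.
\end{proof}

\subsection{Itineraries}\label{ss:itin}

For background see \cite{BH,Sag}, and see \cite{AOS} for the description of cube complexes by partial orders. Let $X=X_\Delta$, and let $o$ be the identity vertex. A set $S$ of vertices of $\Delta$ generates a subgroup $A_S$, which spans a convex subcomplex $X_S$. Hyperplanes are labelled by vertices of $\Delta$, and crossing hyperplanes have adjacent labels. We write $H<K$ if $H$ separates $o$ from $K$.

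Each hyperplane $H$ defines a coordinate $x(H)\in[0,1]$ on $X$. It grows from $0$ to $1$ across the carrier $H\times[0,1]$, is locally constant elsewhere, and vanishes at $o$. These coordinates determine $x$ and are monotone along geodesics. We identify a vertex with the finite set of hyperplanes that separate it from $o$.

The \emph{itinerary} of a geodesic edge ray from $o$ is the set $U$ of hyperplanes that it crosses. For $\xi\in\partial X$, the set of hyperplanes crossed by the CAT(0) ray $[o,\xi)$ is also of this form, and we call it the itinerary of $\xi$. We use the following standard facts.

\begin{enumerate}
\item[(I1)] Two elements of $U$ are incomparable exactly if they cross. Every enumeration of $U$ that respects the order is realized by a geodesic edge ray from $o$. In particular, if $K$ covers $H$, then $H$ and $K$ are dual to consecutive edges of such a ray.
\item[(I2)] The points whose coordinates vanish outside $U$ form a convex subcomplex $I$, the \emph{hull} of $U$. They correspond to the finitely supported functions $x\colon U\to[0,1]$ such that $x(H)=1$ whenever $H<K$ and $x(K)>0$. If $U$ is the itinerary of $\xi$, then $[o,\xi)\subseteq I$.
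\item[(I3)] The \emph{gate} of $gX_S$ is its vertex nearest to $o$. It consists of the hyperplanes separating $o$ from $gX_S$. These are the $H\in g$ with $H\le K$ for some $K\in g$ whose label is not in $S$. If $\eta\in\partial(gX_S)$, then each hyperplane crossed by $[o,\eta)$ belongs to the gate or meets $gX_S$.
\end{enumerate}

\subsection{Staircases}\label{ss:stairs}

Let $\cP$ be a partially ordered set in which every element has finitely many predecessors. Suppose that $\cP$ is partitioned into two chains $\cH$ and $\cK$, and let $\ell\colon\cP\to[1,\infty)$. Consider the finitely supported functions $x$ on $\cP$ with $0\le x\le\ell$ such that
\begin{equation}\label{eq:stair}
x(\sigma)=\ell(\sigma)\quad\text{whenever }\sigma<\tau\text{ and }x(\tau)>0.
\end{equation}
They form a complex of Euclidean rectangles and segments.

\begin{defn}
A \emph{staircase} is a closed convex subset $J\subseteq X$, identified with such a complex isometrically on each cell, so that $o=0$ and all coordinates are non-decreasing along geodesics from $o$.
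\end{defn}

For instance, the hull of an itinerary that is a union of two chains is a staircase with $\ell=1$.

For $x\in J$ put $a(x)=\sum_{\sigma\in\cH}x(\sigma)$ and $b(x)=\sum_{\sigma\in\cK}x(\sigma)$. The map $(a,b)$ embeds $J$ in the plane and is isometric on each cell. Hence it preserves lengths of paths and does not increase distances, and every straight segment in its image lifts to a geodesic. We call $b(x)$ the \emph{height} and $a(x)+b(x)$ the \emph{level} of $x$. The level increases strictly along geodesics from $o$. For $p\in J\cup\partial J$, let $h_p(s)$ be the height of the point of level $s$ on the geodesic from $o$ to $p$.

\begin{lemma}[Ordering property]\label{lem:order}
If $h_p(s)\le h_q(s)$, then $h_p(s')\le h_q(s')$ for all $s'\le s$.
\end{lemma}

\begin{proof}
Otherwise the two functions agree at some level in $(s',s]$. The two geodesics meet at that level, so they coincide at all lower levels. This is a contradiction.
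\end{proof}

The next lemma is a special case of a general fact about the Tits boundaries of cube complexes; compare \cite{FFH}.

\begin{lemma}\label{lem:tits}
Any two points of $\partial J$ are joined by a path in $\partial X$.
\end{lemma}

\begin{proof}
Let $p,q\in J$ have the same level, with $\delta=b(q)-b(p)=a(p)-a(q)\ge0$. By \eqref{eq:stair}, the rectangle $[a(q),a(p)]\times[b(p),b(q)]$ lies in the image of $J$. Hence $d(p,q)\le\sqrt2\,\delta$, while $d(o,p)\ge a(p)\ge\delta$ and $d(o,q)\ge b(q)\ge\delta$. So the comparison angle between $p$ and $q$ at $o$ is at most $\pi/2$. By \cite[II.9.8]{BH}, any two points of $\partial J$ have angular distance at most $\pi/2$. They are therefore joined by a geodesic of the angular metric, which is continuous in the cone topology \cite[II.9.13, II.9.7]{BH}.
\end{proof}

\section{Walls that cut the boundary}\label{sec:cut}

In Section~\ref{ss:cutset}, we recall the cutset property. In Section~\ref{ss:obstruction}, we apply it to a nested sequence of walls.

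\subsection{The cutset property}\label{ss:cutset}

Versions of the following lemma appear in \cite{Camp}, \cite[Lemma~3.1]{BZK} and \cite[Sec.~3.2]{Kar}.

\begin{lemma}[Cutset property]\label{lem:cutset}
Let $X=X^-\cup X^+$, where $X^\pm$ are closed convex sets with intersection $W$. If a path in $\partial X$ starts in $\partial X^-$ and ends in $\partial X^+$, then it has a first point in $\partial X^+$, and this point lies in $\partial W$.
\end{lemma}

\begin{proof}
A ray starting in $W$ cannot return to $W$ after leaving it, so it stays in $X^-$ or in $X^+$. Thus $\partial X$ is the union of the closed sets $\partial X^-$ and $\partial X^+$, whose intersection is $\partial W$. The claim follows.
\end{proof}

Suppose that $S$ separates $\Delta$ and that $D$ is a component of $\Delta\setminus S$. The splitting $A_\Delta=A_{\Delta\setminus D}*_{A_S}A_{D\cup S}$ gives a treelike block decomposition of $X$ whose walls are the translates of $X_S$; see \cite[Secs.~2.2 and~7.1]{Kar}. Each wall $W=gX_S$ therefore divides $X$ into convex subcomplexes $X^-\supseteq gX_{\Delta\setminus D}$ and $X^+\supseteq gX_{D\cup S}$ with intersection $W$.

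\subsection{Proof of Theorem~\ref{thm:obstruction}}\label{ss:obstruction}

We construct a boundary point that no path from a certain wall boundary can reach.

\smallskip
\noindent\textbf{Step 1: An infinite walk.}
Let $C\subseteq\lk(v)$ be an anticonnected set containing $c$, and let $S\subsetneq C$ separate $\Delta$. Let $D$ be a component of $\Delta\setminus S$ that does not contain $v$. As $\Delta$ is connected, some $w\in D$ has a neighbour in $S$. Note that $w$ is not adjacent to $v$.

Choose a sequence $c_0,\dots,c_m$ in $C$, with consecutive terms non-adjacent, that visits all of $S$, afterwards visits $C\setminus S$, and ends at a neighbour of $w$ in $S$. If $r$ is the last index with $c_r\notin S$, then $r<m$ and $S\subseteq\{c_0,\dots,c_r\}$. Let $\Pi$ be the walk
\[
v,\ c_0,\ v,\ c_1,\ \dots,\ v,\ c_m,\ w.
\]
Define $\Pi'$ in the same way from $(c',v')$.

Call a walk $v_1,v_2,\dots$ \emph{chordless} if $v_k$ and $v_{k+2}$ are never adjacent. Orient each of its edges from the term of odd index to the term of even index. Extending a chordless walk changes the last oriented edge by one of the generating relations of $\equiv$. Every sequence of such relations can be realized, since we may insert steps with $v_{k+2}=v_k$.

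The walks $\Pi$ and $\Pi'$ are chordless. If the $c_j$ are placed at odd indices, all edges of $\Pi$ are equivalent to $(c,v)$. If the $c'_j$ are placed at even indices, all edges of $\Pi'$ are equivalent to $(v',c')$. By hypothesis, there is thus an infinite chordless walk $v_1,v_2,\dots$ containing an infinite sequence of disjoint occurrences of $\Pi$ and $\Pi'$, in alternation and with these parities.

\smallskip
\noindent\textbf{Step 2: A staircase.}
Put $M_{-1}=M_0=0$, and put $M_k=2^k$ and $N_k=M_k-M_{k-2}$ for $k\ge1$. The positive word $v_1^{N_1}v_2^{N_2}\cdots$ defines a geodesic edge ray $\omega$. Let $g_k=v_1^{N_1}\cdots v_k^{N_k}$, and let $R_k$ be the set of hyperplanes crossed between $g_{k-1}$ and $g_k$. Since the walk is chordless, the $R_k$ with $k$ odd form a chain $\cH$, and those with $k$ even form a chain $\cK$. So the hull $I$ is a staircase.

As $v_k$ and $v_{k+1}$ commute, the image of $I$ contains the rectangle $[0,M_1]\times[0,M_2]$ and, for all odd $k\ge3$, the rectangle $[M_{k-2},M_k]\times[M_{k-3},M_{k+1}]$. Hence it contains the half-lines $b=a/2$ and $b=2a$, and these lift to geodesic rays.

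Let $F_-$ be the set of $\eta\in\partial X$ such that $[o,\eta)$ contains a point of $I$ of level $1$ and height at most $1/3$. Define $F_+$ likewise, with height at least $2/3$. These sets are closed and disjoint. By Lemma~\ref{lem:order}, we have $\eta\in F_-$ if $[o,\eta)$ contains a point of $I$ of level at least $1$ with $b\le a/2$. The symmetric statement holds for $F_+$.

\smallskip
\noindent\textbf{Step 3: The boundaries of the walls.}
Consider an occurrence of $\Pi$ in which $c_0$ has the odd index $i$, so that $v_{i-1}=v$. Its \emph{wall} is $W=g_{i+2m}X_S$. We claim that $\partial W\subseteq F_-$.

Since $v$ commutes with all $c_j$, the element
\[
g=g_{i-1}\,c_0^{N_i}c_1^{N_{i+2}}\cdots c_r^{N_{i+2r}}
\]
is a vertex of $I$ with $b(g)=M_{i-1}$. Moreover, $W=gv^nX_S$ for some $n$. So $W$ is parallel to $gX_S$, and they have the same boundary. The maximal hyperplanes of $g$ have labels $c_r$ or $v$, which are not in $S$. Hence $g$ is the gate of $gX_S$.

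Let $K$ be a hyperplane meeting $gX_S$. Its label is $c_j$ for some $j\le r$. The hyperplanes of $R_{i+2j}$ separate $o$ from $gX_S$, and they do not cross $K$ because they have the same label. So they lie below $K$, and hence all of $R_i$ lies below $K$.

Now let $\eta\in\partial W$. Let $z$ be the last point of $[o,\eta)$ at which the coordinates of all hyperplanes meeting $gX_S$ vanish. By (I3), the coordinates of $z$ vanish outside $g$, so $z\in I$ and $b(z)\le M_{i-1}$. By the previous paragraph, $a(z)\ge M_i\ge2b(z)$. Thus $\eta\in F_-$, as claimed. Symmetrically, the wall of an occurrence of $\Pi'$ has its boundary in $F_+$.

\smallskip
\noindent\textbf{Step 4: The walls are nested.}
Keep the notation of Step 3, and let $X^\pm$ be the two sides of $W$. The ray $\omega$ enters $W$ at $g_{i+2m-1}$ through an edge labelled $v$, which lies in $X^-$. It leaves $W$ at $g_{i+2m}$ through an edge labelled $w$, which lies in $X^+$. By convexity, $\omega$ lies in $X^-$ before it enters $W$ and in $X^+$ afterwards.

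Choose $H\in R_{i+2r}$ and $K\in R_{i+2m+1}$. Their labels $c_r$ and $w$ are not in $S$, so they miss $W$. Hence $H\subseteq X^-\setminus W$ and $K\subseteq X^+\setminus W$. Writing $H^+$ and $K^+$ for the halfspaces that do not contain $o$, we get
\[
K^+\subseteq X^+\setminus W\qquad\text{and}\qquad X^+\subseteq H^+.
\]
Here $H\in\cH$ and $K\in\cK$. For an occurrence of $\Pi'$, the roles of the two chains are exchanged.

Number the occurrences in order, and index the objects above accordingly. Then $K_j$ and $H_{j+1}$ belong to the same chain, so $K_j<H_{j+1}$. It follows that $X^+_{j+1}\subseteq X_j^+\setminus W_j$ for all $j$.

\smallskip
\noindent\textbf{Step 5: Conclusion.}
Let $\xi\in\partial X$ be an accumulation point of $(g_k)$, and let $\eta\in\partial W_1$. Then $\xi\in\partial X_j^+$ and $\eta\in\partial X_j^-$ for all $j$. Suppose that $\alpha\colon[0,1]\to\partial X$ is a path from $\eta$ to $\xi$, and let $\theta_j$ be the first time at which it meets $\partial X_j^+$. The sequence $(\theta_j)$ is non-decreasing by Step 4, so the points $\alpha(\theta_j)$ converge. By Lemma~\ref{lem:cutset} and Step 3, they lie alternately in the disjoint closed sets $F_-$ and $F_+$. This is a contradiction.\qed

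\section{Key properties of the lower edge}\label{sec:key}

Throughout this section, $\Gamma$ and $\Delta$ are as in Theorem~\ref{thm:main} and satisfy condition (3). In Section~\ref{ss:syll}, we place a given ray in a staircase. In Section~\ref{ss:lowest}, we prove our substitute for loneliness. In Section~\ref{ss:safe}, we find many rays that touch the lower edge.

From now on, links and stars are taken in $\Gamma$. For $S\subseteq\Gamma$, we write $A_S$ and $X_S$ for the subgroup and the subcomplex associated with $\bigcup_{v\in S}\Delta_v$. A hyperplane has \emph{type} $v$ if its label lies in $\Delta_v$.

For an edge $e=\{t,t'\}$ of $\Gamma$, the set $\partial(gX_e)$ is the topological join of $\partial(gX_t)$ and $\partial(gX_{t'})$. Hence, if $\Sigma\subseteq\Gamma$ is connected and contains an edge, then
\[
Z(g,\Sigma)=\bigcup_{e\text{ an edge of }\Sigma}\partial(gX_e)
\]
is path connected. Since parallel subcomplexes have the same boundary,
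\begin{equation}\label{eq:parallel}
\partial(ghX_t)=\partial(gX_t)\quad\text{for all }h\in A_{\st(t)}.
\end{equation}
So all sets $Z(g,\Gamma)$ lie in a single path component $\cN$ of $\partial X$. If $\Lambda\subseteq\Gamma$ is a join, then $\partial(gX_\Lambda)$ is path connected and meets $Z(g,\Gamma)$, so it lies in $\cN$ as well.

Fix $\xi\in\partial X$ with itinerary $U$ and hull $I$. Suppose that the types occurring infinitely often in $U$ lie in a join $\Lambda\subseteq\Gamma$. Then all but finitely many elements of $U$ meet some $gX_\Lambda$. So $[o,\xi)$ stays at bounded distance from $gX_\Lambda$, and $\xi\in\cN$. For the rest of this section we assume the opposite:
\begin{equation}\label{eq:star}
\text{the types occurring infinitely often in $U$ do not lie in a join $\Lambda\subseteq\Gamma$.}
\end{equation}
In particular, they do not lie in a star.

\subsection{Syllables}\label{ss:syll}

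Every hyperplane of type $v$ is contained in exactly one translate of $X_{\st(v)}=X_v\times X_{\lk(v)}$, which we call its \emph{region}. A \emph{syllable} is a maximal subset of $U$ whose elements have the same type and the same region. If $\Delta=\Gamma$, a syllable is just the set of hyperplanes crossed by a maximal power of a generator.

\begin{lemma}\label{lem:syll}
The order of $U$ induces a partial order on the set $\cP$ of syllables, with the following properties.
\begin{enumerate}
\item Incomparable syllables have adjacent types.
\item If $\tau$ covers a syllable of type $v$, then the type of $\tau$ is not in $\st(v)$.
\item Each syllable is finite and is incomparable with only finitely many syllables.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a syllable of type $v$ with region $P$, and let $K\in U\setminus\sigma$. If $K$ meets $P$, then its type is in $\lk(v)$ and it crosses every element of $\sigma$. If $K$ separates $o$ from $P$, then it is below every element of $\sigma$. In the remaining case, it is above every element of $\sigma$ by (I1). This gives the order on $\cP$ and proves (1).

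If $\tau$ covers $\sigma$, then some $K\in\tau$ covers some $H\in\sigma$. By (I1), they are dual to consecutive edges. If the type of $K$ were in $\st(v)$, then $K$ would meet $P$ and hence cross $H$. This proves (2).

For (3), let $B$ be the set of types that occur infinitely often above $\sigma$, and let $C\subseteq\lk(v)$ be the set of types that occur infinitely often among the elements of $U$ crossing $\sigma$. Only finitely many hyperplanes lie below $\sigma$. So $B\ne\emptyset$ by \eqref{eq:star}, and therefore $\sigma$ is finite.

Given $b\in B$ and $c\in C$, choose $H$ of type $b$ above $\sigma$. Then choose $K$ of type $c$ that crosses $\sigma$ and is not below $H$. As $K$ is not above $\sigma$, it is not above $H$. So the syllables of $H$ and $K$ are incomparable, and $b$ is adjacent to $c$. If $C$ were non-empty, then $B\cup C$ would be a join violating \eqref{eq:star}. Hence $C=\emptyset$, which proves (3).
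\end{proof}

For a syllable $\sigma$ of type $v$ with region $P=gX_v\times X_{\lk(v)}$, let $r_\sigma\colon X\to gX_v$ be the projection. It records the coordinates of the hyperplanes of type $v$ in $P$. A geodesic meets $P$ in a connected set, and $r_\sigma$ is locally constant outside $P$. Hence $r_\sigma$ maps geodesics monotonically onto geodesics.

In particular, $r_\sigma$ maps $[o,\xi)$ onto a geodesic segment $\gamma_\sigma$ between two vertices, which crosses exactly the hyperplanes of $\sigma$. Let $\ell(\sigma)$ be its length. The set
\[
J=\{x\in I\mid r_\sigma(x)\in\gamma_\sigma\text{ for all }\sigma\in\cP\}
\]
is closed and convex, and it contains $[o,\xi)$. By (I2), the coordinates $x(\sigma)=d(r_\sigma(o),r_\sigma(x))$ identify $J$ with the complex defined by \eqref{eq:stair}. Thus $J$ becomes a staircase once $\cP$ is partitioned into two chains.

\begin{lemma}\label{lem:partition}
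There is a partition of $\cP$ into chains $\cH$ and $\cK$ such that
\begin{enumerate}
\item each element of $\cK$ is incomparable with some element of $\cH$;
\item each element of $\cH$ that is incomparable with some syllable has tight type.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ is bipartite with a colour class of tight vertices. Let $\cH$ consist of the syllables with type in that class, and let $\cK$ consist of the others. Both are chains by Lemma~\ref{lem:syll}(1).

Otherwise all vertices are tight. As $\Gamma$ is triangle-free, no three syllables are pairwise incomparable. So $\cP$ is a union of two disjoint chains by Dilworth's theorem \cite{Dil}.

In both cases, move to $\cH$ every syllable that is comparable with all others.
\end{proof}

\subsection{The lowest ray}\label{ss:lowest}

By Lemmas~\ref{lem:syll}(3) and~\ref{lem:partition}(1), the chain $\cH$ is infinite. Write it as $\sigma_1<\sigma_2<\cdots$, and let $v_n$ be the type of $\sigma_n$. Every element of $\cK$ lies below some $\sigma_n$ by Lemma~\ref{lem:syll}(3), and none lies below $\sigma_1$ by Lemma~\ref{lem:partition}(1). So $\cK$ is the union of the finite, possibly empty, chains
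\[
Y_n=\{\tau\in\cK\mid\tau<\sigma_{n+1},\ \tau\not<\sigma_n\},\qquad n\ge1.
\]

\begin{lemma}\label{lem:Y}
For all $n$ we have $v_{n+1}\notin\st(v_n)$. If $Y_n\neq\emptyset$, then $v_n$ is tight, all types in $Y_n$ lie in $\lk(v_n)$, and the type of the largest element of $Y_n$ is not in $\st(v_{n+1})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:partition}(1), no syllable lies strictly between $\sigma_n$ and $\sigma_{n+1}$. So $\sigma_{n+1}$ covers $\sigma_n$, and all elements of $Y_n$ are incomparable with $\sigma_n$. Moreover, $\sigma_{n+1}$ covers the largest element of $Y_n$. Now apply Lemmas~\ref{lem:syll} and~\ref{lem:partition}(2).
\end{proof}

List the syllables in the order
\[
\sigma_1,\ Y_1,\ \sigma_2,\ Y_2,\ \sigma_3,\ \dots,
\]
with each $Y_n$ in increasing order. This list respects the order of $\cP$. Let $u_k$ be the type of its $k$-th term. The first $k$ terms form a vertex $g_k\in J$, with $g_0=o$ and $g_k\in g_{k-1}A_{u_k}$. The \emph{lower edge} $L\subseteq J$ is the path through $g_0,g_1,g_2,\dots$ that increases one syllable coordinate at a time.

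\begin{prop}[Lowest ray property]\label{prop:lowest}
There is a point $\xi_0\in\partial J$ with the following property. For every neighbourhood $O$ of $\xi_0$ in $\partial X$ there is an $s$ such that $\eta\in O$ whenever $[o,\eta)$ meets $L$ at a level greater than $s$.
\end{prop}

\begin{proof}
We first show that each $p\in L$ has minimal height among the points of $J$ on its level. Let $n$ be minimal with $p(\sigma_n)<\ell(\sigma_n)$. Then every $\tau\in\cK$ with $p(\tau)>0$ lies below $\sigma_n$. A point $q\in J$ on the same level with smaller height would satisfy $a(q)>a(p)$, and hence $q(\sigma_n)>0$. By \eqref{eq:stair}, this forces $b(q)\ge b(p)$, a contradiction.

Now let $p,p'\in L$, where $p$ has level $s$ and $p'$ has a greater level. Then $h_p(s)\le h_{p'}(s)$, and so $h_p\le h_{p'}$ on $[0,s]$ by Lemma~\ref{lem:order}. Thus, for each fixed $s$, the number $h_p(s)\le s$ is non-decreasing as $p$ tends to infinity along $L$, and it converges. Since a point of $J$ is determined by its level and its height, the geodesics $[o,p]$ converge to a ray $[o,\xi_0)$ in $J$. If $[o,\eta)$ contains $p$, then it contains $[o,p]$. The claim follows from the definition of the cone topology.
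\end{proof}

\subsection{Safe vertices}\label{ss:safe}

For a vertex $t$ of $\Gamma$, let $\pi(k,t)$ be the gate of $g_kX_{\st(t)}$. By (I3), it consists of the syllables of $g_k$ that are below or equal to a syllable of $g_k$ with type outside $\st(t)$. By \eqref{eq:star},
\begin{equation}\label{eq:infinity}
\text{the level of $\pi(k,t)$ tends to infinity as }k\to\infty.
\end{equation}

\begin{defn}
The vertex $t$ is \emph{safe at $k$} if $\pi(k,t)$ is one of $g_0,g_1,g_2,\dots$.
\end{defn}

\begin{lemma}\label{lem:safe}
Let $k\ge1$.
\begin{enumerate}
\item If $\sigma_n$ is the largest element of $\cH$ in $g_k$ and $t\notin\st(v_n)$, then $t$ is safe at $k$.
\item If $u_k\in\st(t)$ and $t$ is safe at $k-1$, then $t$ is safe at $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the gate contains $\sigma_n$ and everything below it, that is, all terms of the list up to $\sigma_n$. Its remaining syllables form an initial part of the chain $Y_n$. In (2), we have $g_kX_{\st(t)}=g_{k-1}X_{\st(t)}$.
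\end{proof}

\begin{prop}[Touching property]\label{prop:touch}
Let $e=\{t,t'\}$ be an edge of $\Gamma$ whose endpoints are both safe at $k$. For every $\eta\in\partial(g_kX_e)$, the ray $[o,\eta)$ meets $L$ between $\pi(k,t)$ and $\pi(k,t')$.
\end{prop}

\begin{proof}
Put $F=g_kX_e$, $p=\pi(k,t)$ and $p'=\pi(k,t')$. As both gates lie on $L$, we may assume that $p\subseteq p'$. Since $\Gamma$ is triangle-free, $\st(t)\cap\st(t')=e$. So the gate of $F$ is $p\cup p'=p'$.

The syllables in $p'\setminus p$ have types in $\st(t)$. None has type $t$. Indeed, such a syllable is maximal in $g_k$, since otherwise it would belong to $p$ by Lemma~\ref{lem:syll}(2). As $t\in\st(t')$, it then does not belong to $p'$. So these types lie in $\lk(t)$, which contains no edge. By Lemma~\ref{lem:syll}(1), the syllables in $p'\setminus p$ form a chain.

The conclusion is a closed condition on $\eta$, and $\partial F\setminus\partial(g_kX_t)$ is dense in $\partial F$. We may therefore assume that $\eta\notin\partial(g_kX_t)$. Then $[o,\eta)$ crosses a hyperplane of type $t'$ that meets $F$.

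A hyperplane meeting $F$ is contained in $g_kX_{\st(t)}$ if it has type $t$, and in $g_kX_{\st(t')}$ if it has type $t'$. In both cases it lies above all of $p$, and in the second case it lies above all of $p'$. In particular, $[o,\eta)$ crosses all hyperplanes of $p'$.

Let $z$ be the last point of $[o,\eta)$ at which the coordinates of all hyperplanes meeting $F$ vanish. The hyperplane coordinates of $z$ equal $1$ on $p$ and, by (I3), vanish outside $p'$.

Let $\sigma$ be a syllable of $p'$. Its hyperplanes miss $F$, and hence so do all hyperplanes with the same type and region. By (I3), the geodesic $r_\sigma([o,\eta))$ crosses exactly the hyperplanes of $\sigma$, so it equals $\gamma_\sigma$. Thus $z\in J$. Since $p'\setminus p$ is a chain of consecutive terms of the list, $z$ lies on $L$ between $p$ and $p'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep the notation and assumptions of Section~\ref{sec:key} for one more lemma. It shows that tightness allows us to follow the lower edge using safe vertices only.

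\begin{lemma}\label{lem:sigma}
There are connected subgraphs $\Sigma_k\subseteq\Gamma$, for $k\ge1$, each containing an edge, such that
\begin{enumerate}
\item all vertices of $\Sigma_k$ are safe at $k$;
\item $\Sigma_{k-1}\cap\Sigma_k\cap\st(u_k)\ne\emptyset$ for all $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define sets $T_n\subseteq\lk(v_n)$ by $T_1=\emptyset$ and
\[
T_{n+1}=\begin{cases}T_n\cap\lk(v_{n+1})&\text{if }Y_n=\emptyset,\\ \lk(v_n)\cap\lk(v_{n+1})&\text{if }Y_n\ne\emptyset.\end{cases}
\]
By Lemma~\ref{lem:Y} and induction, each $T_n$ is empty or a proper subset of the link of a tight vertex. So $\Gamma\setminus T_n$ is connected and contains an edge.

If $Y_n\ne\emptyset$, let $D_n$ be the component of $\Gamma\setminus\st(v_n)$ containing $v_{n+1}$. By Lemmas~\ref{lem:tight} and~\ref{lem:Y}, every type in $Y_n$ has a neighbour in $D_n$. One of these types is not adjacent to $v_{n+1}$, so $D_n$ contains an edge. Put
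\[
\Sigma_k=\begin{cases}\Gamma\setminus T_n&\text{if the $k$-th term of the list is }\sigma_n,\\ D_n&\text{if the $k$-th term of the list lies in }Y_n.\end{cases}
\]

We prove (1) by induction on $k$. For $k=1$, every gate is $g_0$ or $g_1$. If the $k$-th term lies in $Y_n$, then Lemma~\ref{lem:safe}(1) applies. Suppose that the $k$-th term is $\sigma_{n+1}$, and let $t\notin T_{n+1}$. If $t\notin\st(v_{n+1})$, then Lemma~\ref{lem:safe}(1) applies again. Otherwise, by Lemma~\ref{lem:safe}(2), it suffices to show that $t$ is safe at $k-1$. There are three cases.
\begin{itemize}
\item If $t=v_{n+1}$, then $t\notin\st(v_n)$, and Lemma~\ref{lem:safe}(1) applies.
\item If $t\in\lk(v_{n+1})$ and $Y_n=\emptyset$, then $t\in\Gamma\setminus T_n=\Sigma_{k-1}$, and the induction hypothesis applies.
\item If $t\in\lk(v_{n+1})$ and $Y_n\ne\emptyset$, then $t\notin\lk(v_n)$. Also $t\ne v_n$, since $v_n$ is not adjacent to $v_{n+1}$. So Lemma~\ref{lem:safe}(1) applies.
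\end{itemize}

For (2), note that $v_{n+1}$ lies outside $T_n$ and $T_{n+1}$, and that $D_n\subseteq\Gamma\setminus T_n$. If the $k$-th term is $\sigma_{n+1}$, then $v_{n+1}=u_k$ lies in the intersection. If the $k$-th term lies in $Y_n$, then any neighbour of $u_k$ in $D_n$ lies in the intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$.

$(1)\Rightarrow(2)$. Suppose that an odd walk joins loose vertices $v$ and $v'$. Choose one vertex in each $\Delta_u$, so that $\Gamma$ becomes an induced subgraph of $\Delta$. Let $c\in\lk(v)$ and $c'\in\lk(v')$.

Some set $S\subsetneq\lk(v)$ separates $\Gamma$, and $S$ is non-empty because $\Gamma$ is connected. So $\lk(v)$ has at least two vertices, and it has no edges. It follows that $\bigcup_{u\in\lk(v)}\Delta_u$ is anticonnected, and its proper subset $\bigcup_{u\in S}\Delta_u$ separates $\Delta$. Hence $(c,v)$ is a loose oriented edge of $\Delta$, and so is $(c',v')$.

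The walk $c,v,\dots,v',c'$ is chordless because $\Gamma$ is triangle-free. In it, $v$ has even index and $v'$ has odd index. So $(c,v)\equiv(v',c')$, and $\partial X_\Delta$ is not path connected by Theorem~\ref{thm:obstruction}.

$(2)\Rightarrow(3)$. If $\Gamma$ is not bipartite, then every vertex lies on a closed walk of odd length. If $\Gamma$ is bipartite, then any two vertices of different colours are joined by a walk of odd length.

$(3)\Rightarrow(1)$. Let $\xi\in\partial X$. We show that $\xi\in\cN$. As explained in Section~\ref{sec:key}, we may assume \eqref{eq:star}. The sets $Z_k=Z(g_k,\Sigma_k)\subseteq\cN$ are path connected. For $t\in\Sigma_{k-1}\cap\Sigma_k\cap\st(u_k)$, equation \eqref{eq:parallel} gives
\[
\emptyset\ne\partial(g_{k-1}X_t)=\partial(g_kX_t)\subseteq Z_{k-1}\cap Z_k.
\]
So there is a continuous map $\alpha\colon[1,\infty)\to\cN$ with $\alpha([k,k+1])\subseteq Z_k$ for all $k$.

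By Proposition~\ref{prop:touch} and \eqref{eq:infinity}, every ray from $o$ to $Z_k$ meets $L$ above a level that depends only on $k$ and tends to infinity with $k$. By Proposition~\ref{prop:lowest}, each neighbourhood of $\xi_0$ contains all but finitely many $Z_k$. Thus $\alpha$ extends to a path ending at $\xi_0$, and $\xi_0\in\cN$. Finally, $\xi$ and $\xi_0$ both lie in $\partial J$, so $\xi\in\cN$ by Lemma~\ref{lem:tits}.
\end{proof}

\section{Applications and examples}\label{sec:examples}

Section~\ref{ss:counter} concerns counterexamples to Mihalik's conjecture, and Section~\ref{ss:beyond} concerns graphs with triangles.

\subsection{Counterexamples to Mihalik's conjecture}\label{ss:counter}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) A cycle of length at least five is not a join. Its links have two vertices, and no single vertex separates it. So all vertices are tight.

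(2) A triangle-free join is complete bipartite, and hence has distinct vertices with $\lk(u)\subseteq\st(v)$. So the graph is not a join. For each $v$, the graph $\Gamma\setminus\st(v)$ is connected and contains a neighbour of every $u\in\lk(v)$. So $v$ is tight by Lemma~\ref{lem:tight}.

(3) Consider the following property of a graph with a proper $2$-colouring:
\begin{quote}
(R) Each class has at least three vertices. For any three distinct vertices $v,x,y$ in one class, some vertex is adjacent to $x$ and $y$ but not to $v$.
\end{quote}
Such a graph is connected, is not a join, and has minimal degree at least two. For each $v$, the other vertices in the class of $v$ lie in one component of $\Gamma\setminus\st(v)$. Every vertex of the opposite class has a neighbour among them. So $v$ is tight by Lemma~\ref{lem:tight}.

There are at least $2^{\lfloor n^2/4\rfloor}$ properly $2$-coloured graphs on $n$ labelled vertices. At most $2^{n+2n^2/9}$ of them have a class of size less than $n/3$. Among the others, the proportion violating (R) is at most $n^3(7/8)^{n/3}$. A graph satisfying (R) has exactly two proper $2$-colourings, so almost all bipartite graphs satisfy (R). By Erd\H{o}s--Kleitman--Rothschild \cite{EKR}, almost all triangle-free graphs are bipartite.

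(4) Substitute a complete graph on $d-1$ vertices for one vertex of the $5$-cycle. The result is not a join, and its largest clique has $d$ vertices.
\end{proof}

\begin{remark}\label{rem:BZK}
Corollary~\ref{cor:main}(1) contradicts \cite[Cor.~3.9]{BZK}, which is deduced from the combination theorem \cite[Thm.~3.2]{BZK}. (We use the numbering of the arXiv version.) The proof of that theorem considers a path in $\partial X$ ending at a point $q$ in the boundary of a vertex space $X_A$. It infers that $q$ is joined, inside $\partial X_A$, to the boundary of an edge space. This is justified if the path has a final subpath in $\partial X_A$ starting at such a boundary. However, a path may leave $\partial X_A$ infinitely often, through the boundaries of different edge spaces, before it arrives at $q$. Theorem~\ref{thm:main} shows that this step cannot be repaired for cycles.
\end{remark}

The next example shows that the parity condition matters.

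\begin{example}
Let $\Gamma$ consist of a hexagon $x_1,\dots,x_6$ and a vertex $v$ adjacent to $x_1,x_3,x_5$. The vertex $v$ is loose, because $\{x_1,x_3\}$ separates $x_2$ from the rest. But $\Gamma$ is bipartite, and the class $\{x_1,x_3,x_5\}$ consists of tight vertices by Lemma~\ref{lem:tight}. So $\partial X_\Gamma$ is path connected.

Now subdivide the edge $\{x_4,x_5\}$ once. The vertex $v$ remains loose and lies on a $5$-cycle. So the boundary is no longer path connected.
\end{example}

\subsection{Beyond triangle-free graphs}\label{ss:beyond}

\begin{example}\label{ex:open}
The first graph left open in \cite[Sec.~3.1]{BZK} is obtained from the path on four vertices by substituting an edge for each inner vertex. The two inner vertices are loose and adjacent. So the boundary is not path connected by Theorem~\ref{thm:main}.

The second graph consists of a pentagon $x_1,\dots,x_5$ and a vertex $v$ adjacent to $x_1,\dots,x_4$. The link of $v$ is anticonnected, and its proper subset $\{x_1,x_4\}$ separates the graph. So $(x_1,v)$ is loose. Moreover,
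\[
(x_1,v)\equiv(x_1,x_5)\equiv(x_1,x_2)\equiv(x_3,x_2)\equiv(x_3,x_4)\equiv(x_5,x_4)\equiv(x_5,x_1)\equiv(v,x_1).
\]
By Theorem~\ref{thm:obstruction}, the boundary is not path connected.
\end{example}

\begin{thebibliography}{CMT06}

\bibitem[AOS12]{AOS} F.~Ardila, M.~Owen and S.~Sullivant. Geodesics in CAT(0) cubical complexes. \emph{Adv. in Appl. Math.} 48 (2012), 142--163.

\bibitem[BZ19]{BZ} M.~Ben-Zvi. Boundaries of groups with isolated flats are path connected. arXiv:1909.12360.

\bibitem[BZK21]{BZK} M.~Ben-Zvi and R.~Kropholler. Right-angled Artin group boundaries. \emph{Proc. Amer. Math. Soc.} 149 (2021), 555--567. arXiv:1910.07560.

\bibitem[BKS08]{BKS} M.~Bestvina, B.~Kleiner and M.~Sageev. The asymptotic geometry of right-angled Artin groups, I. \emph{Geom. Topol.} 12 (2008), 1653--1699.

\bibitem[BM91]{BM} M.~Bestvina and G.~Mess. The boundary of negatively curved groups. \emph{J. Amer. Math. Soc.} 4 (1991), 469--481.

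\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[Cam12]{Camp} W.~Camp. Right-angled Artin groups with non-path-connected boundary. arXiv:1210.7246.

\bibitem[CMT06]{CMT} G.~Conner, M.~Mihalik and S.~Tschantz. Homotopy of ends and boundaries of CAT(0) groups. \emph{Geom. Dedicata} 120 (2006), 1--17.

\bibitem[CK00]{CK} C.~B. Croke and B.~Kleiner. Spaces with nonpositive curvature and their ideal boundaries. \emph{Topology} 39 (2000), 549--556.

\bibitem[Dil50]{Dil} R.~P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Ann. of Math.} 51 (1950), 161--166.

\bibitem[EKR76]{EKR} P.~Erd\H{o}s, D.~J. Kleitman and B.~L. Rothschild. Asymptotic enumeration of $K_n$-free graphs. In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973)}, vol.~II, 19--27. Accad. Naz. Lincei, 1976.

\bibitem[FFH23]{FFH} T.~Fern\'os, D.~Futer and M.~Hagen. Homotopy equivalent boundaries of cube complexes. arXiv:2303.06932.

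\bibitem[Gal67]{Gal} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem[Kar21]{Kar} A.~Karrer. Right-angled Coxeter groups with totally disconnected Morse boundaries. arXiv:2105.04029.

\bibitem[Sag95]{Sag} M.~Sageev. Ends of group pairs and non-positively curved cube complexes. \emph{Proc. London Math. Soc.} 71 (1995), 585--617.

\bibitem[Swa96]{Swa} G.~A. Swarup. On the cut point conjecture. \emph{Electron. Res. Announc. Amer. Math. Soc.} 2 (1996), 98--100.

\end{thebibliography}

\end{document}
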